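# A critical blow-up curve in a fully parabolic two-species quasilinear chemotaxis system with two chemicals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fully parabolic system

$$
\begin{cases}
u_t=\nabla\cdot(D_1(u)\nabla u-S_1(u)\nabla v), & \tau_1v_t=\Delta v-v+w,\\
w_t=\nabla\cdot(D_2(w)\nabla w-S_2(w)\nabla z), & \tau_2z_t=\Delta z-z+u
\end{cases}\tag{$\star$}
$$

under Neumann conditions in a smooth bounded domain $\Omega\subset\mathbb R^n$, $n\ge3$. Here $\tau_1,\tau_2>0$ are arbitrary, and $D_i(s)\simeq s^{p_i}$, $S_i(s)\simeq s^{q_i}$ for large $s$. With $\kappa_i=p_i-q_i+1$, we prove that

- if $p_i,\kappa_i>0$ and $\kappa_1\kappa_2+\frac2n(1+\max\kappa_i)<1$, then in every domain there are solutions that blow up in finite time, with prescribed masses, at a prescribed point and at an explicit rate;
- if $\kappa_i>0$ and $\kappa_1\kappa_2+\frac2n(1+\max\kappa_i)>1$, then all solutions are global and bounded;
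- for arbitrary real exponents, boundedness and global existence follow from explicit linear conditions. For $D_2\equiv1$, $S_2(s)=s$ these are the two conditions found by Zeng and Li for elliptic signal equations.

The proofs use neither symmetry nor a Lyapunov functional.

## 1. Introduction

We consider two species, each attracted by a chemical that the other one secretes:

$$
\begin{cases}
u_t=\nabla\cdot(D_1(u)\nabla u)-\nabla\cdot(S_1(u)\nabla v), & x\in\Omega,\ t>0,\\
\tau_1v_t=\Delta v-v+w, & x\in\Omega,\ t>0,\\
w_t=\nabla\cdot(D_2(w)\nabla w)-\nabla\cdot(S_2(w)\nabla z), & x\in\Omega,\ t>0,\\
\tau_2z_t=\Delta z-z+u, & x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=\partial_\nu w=\partial_\nu z=0, & x\in\partial\Omega,\ t>0,\\
(u,v,w,z)(\cdot,0)=(u_0,v_0,w_0,z_0), & x\in\Omega.
\end{cases}\tag{1.1}
$$

This interaction was introduced by Tao and Winkler [16]. Critical exponents have been found for its simplifications with elliptic signal equations, that is, for $\tau_1=\tau_2=0$ and for the Jäger–Luckhaus variant.

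- For $S_i(s)=s$ and $D_i(s)\simeq s^{m_i-1}$, Zhong [20] proved boundedness when $m_1+m_2<m_1m_2+\frac2n\max m_i$. Under the reverse inequality, Cai, Li and Zeng [4] obtained radial finite-time blow-up in balls for $m_i>1$. Carrillo and Lin [6] studied this curve in $\mathbb R^n$.
- For $D_2\equiv1$ and $S_2(s)=s$, Zeng and Li [19] proved boundedness when $q_1-p_1<2-\frac n2$ and global existence when $q_1<1-\frac n2$. They obtained radial finite-time blow-up in balls when both inequalities are reversed.

The blow-up proofs in [4, 19] compare radial mass functions, and the boundedness proof in [19] uses a Lyapunov functional. Both tools are lost when $\tau_1,\tau_2>0$. The mass functions no longer solve a cooperative system. Moreover, with $G_i''=D_i/S_i$, the derivative of the natural energy

$$\int_\Omega\big(G_1(u)+G_2(w)-uv-wz+\nabla v\cdot\nabla z+vz\big)$$

contains the term $-(\tau_1+\tau_2)\int_\Omega v_tz_t$, which has no sign.

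Lin and Xiang [13] proved boundedness for small masses in the planar fully parabolic system with linear diffusion. To our knowledge, finite-time blow-up in (1.1) with $\tau_1,\tau_2>0$ has been known only where the system reduces to the one-species Keller–Segel system. For that system the results in [5, 7, 9, 17] rest on an energy and on radial symmetry.

**Main results.** Throughout, $\Omega\subset\mathbb R^n$ is a smooth bounded domain, $n\ge3$ and $\tau_1,\tau_2>0$. We write

$$(u_1,v_1,u_2,v_2)=(u,v,w,z),\qquad j=3-i,\qquad \kappa_i=p_i-q_i+1.$$

We assume

$$D_i,S_i\in C^3([0,\infty)),\quad D_i>0\text{ on }[0,\infty),\quad S_i>0\text{ on }(0,\infty),\quad S_i(0)=0,\tag{1.2}$$

and

$$u_{i0},v_{i0}\in C^3(\overline\Omega)\text{ are positive, with vanishing normal derivatives}.\tag{1.3}$$

**Theorem 1.1.** *Assume (1.2) and, for some $k_i,l_i,\omega>0$,*

$$D_i(s)=k_is^{p_i}(1+O(s^{-\omega})),\qquad S_i(s)=l_is^{q_i}(1+O(s^{-\omega}))\qquad\text{as }s\to\infty.$$

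*Suppose that $p_1,p_2,\kappa_1,\kappa_2>0$ and*

$$\kappa_1\kappa_2+\frac2n\big(1+\max\{\kappa_1,\kappa_2\}\big)<1.\tag{1.4}$$

*Let $x_0\in\Omega$, and let $(\hat u_i,\hat v_i)_{i=1,2}$ satisfy (1.3). Then for every sufficiently small $T>0$ there are initial data satisfying (1.3) with the following properties.*

(i) *$\int_\Omega u_{i0}=\int_\Omega\hat u_i$, and $(u_{i0},v_{i0})\to(\hat u_i,\hat v_i)$ in $L^1(\Omega)$ as $T\to0$.*

(ii) *The solution of (1.1) blows up at time $T$. With $\beta_i=\frac{1+\kappa_j}{1-\kappa_1\kappa_2}$ and the constants $U_i>0$ from (3.3),*

$$\lim_{t\nearrow T}(T-t)^{\beta_i}u_i(x_0,t)=\lim_{t\nearrow T}(T-t)^{\beta_i}\|u_i(\cdot,t)\|_{L^\infty(\Omega)}=U_i,\qquad i=1,2.$$

*Moreover, $(T-t)^{\beta_i}u_i\to0$ locally uniformly in $\overline\Omega\setminus\{x_0\}$.*

The next two theorems allow all real $p_i,q_i$ and require only

$$D_i(s)\ge K_D(1+s)^{p_i},\qquad S_i(s)\le K_S(1+s)^{q_i},\qquad s\ge0,\tag{1.5}$$

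with some $K_D,K_S>0$. The first of them shows that (1.4) is sharp.

**Theorem 1.2.** *Assume (1.2) and (1.5). Suppose that no $(a_1,a_2)\in[0,n]^2$ satisfies*

$$\kappa_1a_1\le a_2-2,\qquad\kappa_2a_2\le a_1-2.\tag{1.6}$$

*Then for all data satisfying (1.3), the solution of (1.1) is global and bounded. In particular, this holds if $\kappa_1,\kappa_2>0$ and*

$$\kappa_1\kappa_2+\frac2n\big(1+\max\{\kappa_1,\kappa_2\}\big)>1.\tag{1.7}$$

**Theorem 1.3.** *Assume (1.2) and (1.5). Suppose that no $(a_1,a_2)\in[0,n]^2$ satisfies both (1.6) and*

$$(1-q_1)a_1\le a_2,\qquad(1-q_2)a_2\le a_1.\tag{1.8}$$

*Then for all data satisfying (1.3), the solution of (1.1) is global.*

**Remark 1.1.** For $S_i(s)=s$ and $D_i(s)=(1+s)^{m_i-1}$ with $m_i>1$, Theorems 1.1 and 1.2 show that

$$m_1+m_2=m_1m_2+\tfrac2n\max\{m_1,m_2\}$$

separates boundedness from finite-time blow-up, in every domain and for all $\tau_1,\tau_2>0$.

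For $D_2\equiv1$ and $S_2(s)=s$ we have $\kappa_2=0$, so (1.6) forces $a_1\ge2$. Hence solutions are bounded if $q_1-p_1<2-\frac n2$ and global if $q_1<1-\frac n2$. This extends Theorems 1.2 and 1.3 of [19] to the fully parabolic system.

**Remark 1.2.** Theorem 1.1 needs $p_i>0$ and $\kappa_i>0$. It does not cover linear diffusion, so for the fully parabolic version of the system in [19] we obtain the two positive results but not blow-up. Nothing is claimed on the critical curve itself.

**Remark 1.3.** If $p_i>0$, dense cells move much faster than the signals diffuse. They should therefore stay near the equilibrium $u_i\approx cv_i^{1/\kappa_i}$, and the signals should nearly solve the semilinear system

$$\tau_i\partial_tv_i=\Delta v_i+cv_j^{1/\kappa_j}.$$

Its ODE-type singularities carry finite mass exactly when $2\beta_i<n$, which is (1.4).

Replacing a fast density by its equilibrium appears in work of Wolansky [18]. The topological construction of ODE-type blow-up is due to Bressan [2], Bricmont and Kupiainen [3], and Merle and Zaag [14]. Ghoul, Nguyen and Zaag [10] carried it out for the semilinear system with superlinear powers. The main new step here is Lemma 3.5, which justifies the reduction up to the blow-up time. Lemma 4.1 is a discrete form of the symmetrization method of Díaz and Nagai [8], adapted to parabolic signals.

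Section 2 contains local existence and an auxiliary estimate. Theorems 1.1, 1.2 and 1.3 are proved in Sections 3, 4 and 5.

## 2. Local existence and extensibility

The following is a standard consequence of Amann's theory of triangular systems [1, Sections 14–15] and of the maximum principle.

**Proposition 2.1.** *Under (1.2) and (1.3), problem (1.1) has a unique maximal solution in $C^{2,1}(\overline\Omega\times[0,T_{\max}))$. It is positive, conserves $\int_\Omega u_i$, and satisfies $v_i\ge e^{-t/\tau_i}\min v_{i0}$. If $T_{\max}<\infty$, then $u_1+u_2$ is unbounded. The time $T_{\max}$ is lower semicontinuous in the data, and on compact subintervals of $[0,T_{\max})$ the solution depends continuously on the data.*

We also need a De Giorgi estimate.

**Lemma 2.2.** *Let $0<t_1-t_0\le1$ and $k\ge k_0>0$. Let $Z$ be a classical solution of $Z_t=\nabla\cdot(k\nabla Z+J)+G$ in $\Omega\times(t_0,t_1)$, with zero boundary flux and $Z(\cdot,t_0)\le0$. Then, with space-time norms,*

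$$\sup Z\le\tfrac12+C(\Omega,k_0)\big(\|J\|_{L^\infty}+\|G\|_{L^{n+2}}\big)\|Z_+\|_{L^1}^{1/(n+2)}.$$

*Proof.* Put $M=\|J\|_{L^\infty}+\|G\|_{L^{n+2}}$. Test with $(Z-l)_+$, $l\ge0$, and use the embedding $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^{2(n+2)/n}$. This gives

$$\|(Z-l)_+\|_{L^{2(n+2)/n}}\le CM|\{Z>l\}|^{1/2}.$$

Hence $|\{Z>l'\}|\le\big(\frac{CM}{l'-l}\big)^{2(n+2)/n}|\{Z>l\}|^{1+2/n}$ for $l'>l$. Stampacchia's iteration, started at $l=\frac12$, proves the claim. ∎

## 3. Finite-time blow-up. Proof of Theorem 1.1

### 3.1. Similarity variables

We may assume $x_0=0$ and $\overline{B_{2r_0}}\subset\Omega$. Fix $\zeta\in C_c^\infty(B_{2r_0};[0,1])$ with $\zeta=1$ on $B_{r_0}$, and put $d_i=1/\tau_i$.

The function $g_i(r)=\int_1^rD_i/S_i$ is an increasing bijection from $(0,\infty)$ onto $\mathbb R$. Let $f_i$ be its inverse, and let $F_i(r)=(\kappa_il_ir_+/k_i)^{1/\kappa_i}$. There is $\omega_0\in(0,\frac12)$ with $\omega_0\kappa_i<1$ such that

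$$
\begin{aligned}
|g_i(r)-F_i^{-1}(r)|&\le Cr^{\kappa_i(1-\omega_0)}&&(r\ge1),\\
|f_i(r)-F_i(r)|&\le C(1+r_+)^{(1-\omega_0)/\kappa_i}&&(r\in\mathbb R).
\end{aligned}\tag{3.1}
$$

The density equations read

$$\partial_tu_i=\nabla\cdot(S_i(u_i)\nabla\mu_i),\qquad\mu_i=g_i(u_i)-v_i.\tag{3.2}$$

Set $\alpha_i=\kappa_i\beta_i$. Then $\alpha_i+1=\beta_j$, and (1.4) gives $1<\beta_i<\frac n2$. Since $\kappa_1\kappa_2\ne1$, there are unique $A_i,U_i>0$ with

$$U_i=F_i(A_i),\qquad\tau_i\alpha_iA_i=U_j.\tag{3.3}$$

Given $T>0$, we introduce

$$\theta=T-t,\quad s=-\ln\theta,\quad s_0=-\ln T,\quad y=\frac x{\sqrt\theta},\quad V_i=\frac{\theta^{\alpha_i}v_i}{A_i},\quad W_i=\frac{\theta^{\beta_i}u_i}{U_i}.$$

On $\Omega_s=e^{s/2}\Omega$ we have

$$\mathcal P_iV_i:=\partial_sV_i-d_i\Delta V_i+\tfrac12y\cdot\nabla V_i+(\alpha_i+d_i\theta)V_i=\alpha_iW_j.\tag{3.4}$$

We will show that $W_j\approx V_j^{1/\kappa_j}$ and $V_i\approx1$ near the origin. Accordingly, we define on all of $\mathbb R^n$

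$$\phi_i=\frac{\zeta(x)V_i-1}{\alpha_i}.$$

The linear and quadratic parts of the equation for $\phi=(\phi_1,\phi_2)$ are

$$(\mathcal L\phi)_i=d_i\Delta\phi_i-\tfrac12y\cdot\nabla\phi_i-\alpha_i\phi_i+\beta_j\phi_j,\qquad Q_i(\phi)=\tfrac12\beta_j(\beta_j-\alpha_j)\phi_j^2.$$

The matrix $\begin{pmatrix}-\alpha_1&\beta_2\\ \beta_1&-\alpha_2\end{pmatrix}$ has the eigenvalue $1$, with eigenvector $\mathbf 1=(1,1)$, and the eigenvalue $-1-\alpha_1-\alpha_2$. So there are unique $e_1,e_2$ with $\alpha_ie_i-\beta_je_j=2d_i$. For symmetric matrices $\Gamma$, the functions

$$\varphi_i^\Gamma(y)=y\cdot\Gamma y+e_i\operatorname{tr}\Gamma$$

satisfy $\mathcal L\varphi^\Gamma=0$.

Write $\langle y\rangle=(1+|y|^2)^{1/2}$. Let $\mathcal X$ be the space of continuous $\phi:\mathbb R^n\to\mathbb R^2$ with $\langle y\rangle^{-10}\phi\to0$ at infinity, normed by $\|\phi\|=\sup\langle y\rangle^{-10}|\phi|$.

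**Lemma 3.1.** *The operator $\mathcal L$ generates a strongly continuous semigroup on $\mathcal X$. There are bounded spectral projections $\Pi_0,\Pi_1,\Pi_2$ onto $\{c\mathbf 1\}$, $\{(c\cdot y)\mathbf 1\}$ and $\{\varphi^\Gamma\}$, on which $\mathcal L$ equals $1$, $\frac12$ and $0$. With $\Pi^\perp=I-\Pi_0-\Pi_1-\Pi_2$,*

$$\|e^{s\mathcal L}\Pi^\perp\|\le Ce^{-s/4},\qquad\Pi_2Q(\varphi^\Gamma)=\gamma\varphi^{\Gamma^2},\qquad\gamma:=\frac{4\beta_1\beta_2(d_1+d_2)}{\beta_1+\beta_2}.$$

*Proof.* Let $I_s$ be the Markov chain on $\{1,2\}$ that jumps from $i$ to $j$ at rate $\beta_j$, and let $Z$ be an independent standard Gaussian vector. Since $\beta_j=\alpha_i+1$, the operator $\mathcal L-1$ generates an Ornstein–Uhlenbeck process with diffusivity $d_{I_s}$. Conditioning on the chain gives

$$(e^{s\mathcal L}\phi)_i(y)=e^s\,\mathbb E_i\,\phi_{I_s}\big(e^{-s/2}y+\Sigma_s^{1/2}Z\big),\qquad\Sigma_s=2\int_0^se^{r-s}d_{I_r}\,dr.$$

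This defines a strongly continuous semigroup on $\mathcal X$. For $s\ge1$, $\Sigma_s$ lies between two positive constants, so

$$|D^ke^{s\mathcal L}\phi(y)|\le Ce^{(1-k/2)s}\langle e^{-s/2}y\rangle^{10}\|\phi\|,\qquad0\le k\le3.$$

Subtract from $e^{s\mathcal L}\phi$ its Taylor polynomial of degree two at $0$. The difference is at most $Ce^{-s/2}|y|^3\|\phi\|$ for $|y|\le e^{s/2}$, and at most $Ce^{-4s}|y|^{10}\|\phi\|$ otherwise.

Let $\mathbb P$ be the invariant space of pairs of polynomials of degree at most two. We have shown that the semigroup induced on $\mathcal X/\mathbb P$ has norm at most $Ce^{-s/2}$. On $\mathbb P$, the operator $\mathcal L$ is block triangular with respect to the degree $k$, with eigenvalues $1-\frac k2$ and $-1-\alpha_1-\alpha_2-\frac k2$. Hence the spectrum of $e^{\mathcal L}$ outside the closed disc of radius $e^{-1/2}$ is $\{e,e^{1/2},1\}$. The corresponding Riesz projections have the stated ranges, and the decay estimate follows.

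If an element of $\mathbb P$ has quadratic part $(y\cdot\Gamma_1y,\,y\cdot\Gamma_2y)$, then its image under $\Pi_2$ is $\varphi^{\bar\Gamma}$, where

$$\bar\Gamma=\frac{\beta_1\Gamma_1+\beta_2\Gamma_2}{\beta_1+\beta_2}.$$

Indeed, this average vanishes on $\mathcal L\mathbb P$ and equals $\Gamma$ on $\varphi^\Gamma$.

Now let $\varphi=\varphi^\Gamma$ and $\chi_i=\frac12\beta_j\varphi_i^2$. Using $\mathcal L\varphi=0$, we compute

$$Q_i(\varphi)+(\mathcal L\chi)_i=\tfrac12\beta_j\big[\beta_j(\varphi_i-\varphi_j)^2+\varphi_j^2-\varphi_i^2\big]+4\beta_jd_i|\Gamma y|^2.$$

The right side lies in $\mathbb P$, because $\varphi_i-\varphi_j$ is constant. The terms $\varphi_j^2-\varphi_i^2$ cancel in the weighted average, which therefore equals $\gamma\Gamma^2$. Finally, $\Pi_2\mathcal L\chi=0$ because $\Pi_2e^{s\mathcal L}=\Pi_2$. ∎

We decompose

$$\phi(s)=(\Xi_0+\Xi_1\cdot y)\mathbf 1-\varphi^{\Gamma}+\phi^\perp,\qquad\phi^\perp=\Pi^\perp\phi,\qquad\Xi=(\Xi_0,\Xi_1)\in\mathbb R^{n+1}.$$

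### 3.2. Controlled solutions and initial data

Fix $\varepsilon>0$ with $4\varepsilon<\min\{1,n-2\beta_1,n-2\beta_2\}$, and put $\varepsilon_0=\varepsilon/(1+\kappa_1+\kappa_2)$. Fix $\eta\in(0,\frac14)$ such that, for $i=1,2$,

$$\eta(4+2\alpha_i+2\beta_i|q_i|)<\beta_ip_i,\qquad\eta(3+2\alpha_i)<\alpha_i\omega_0.\tag{3.5}$$

We use the scales

$$b=\frac1{\gamma s},\quad\Lambda=\theta^{-\eta},\quad R=\sqrt\theta\,\Lambda,\quad h=\min\{\langle y\rangle,\Lambda\},\quad\varrho=\sqrt\theta\,h=\min\{\sqrt{\theta+|x|^2},R\}.$$

Four further parameters are chosen in this order: a small $\delta\in(0,\frac12)$, a large $R_0$, a large even integer $m$, and a small $T$. Constants $C$ are independent of $T$, of time, and of the parameter $\xi$ introduced below.

We write $X\lesssim Y$ if $X\le C\Lambda^{N\delta}Y$, where $N$ depends only on $n,p_i,q_i$. Only finitely many such $N$ occur, and we take $\delta$ so small that $N\delta<\varepsilon_0/2$ for all of them. Every power of $1/b$ is $\lesssim1$. Among the requirements on $R_0$ are $R_0^\delta\ge4$ and $R_0^2\ge4n|e_i|$.

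Let $\chi_0$ be smooth and concave, with $\chi_0(r)=r$ for $r\le1$ and $\chi_0(r)=\frac32$ for $r\ge2$. Put

$$\psi_+=bR_0^{-\delta}|y|^{2+2\delta},\qquad\psi_-=bR_0^{\delta}\big(\Lambda\chi_0(|y|/\Lambda)\big)^{2-2\delta}.$$

We call the solution *controlled at time $s$* if, for $i=1,2$:

- **(C1)** $|W_i-V_i^{1/\kappa_i}|<\Lambda^{-\varepsilon_0}h^{-2\beta_i}$ in $\overline{\Omega_s}$;
- **(C2)** $(1+\psi_+)^{-\alpha_i}<V_i<(1+\psi_-)^{-\alpha_i}$ in $\overline{\Omega_s}\cap\{|y|\ge R_0\}$;
- **(C3)** $|\Gamma-bI|<b^{9/8}$ and $\|\phi^\perp\|<b^{3/2}$;
- **(C4)** $|\Xi|<b^{3/2}$.

For small $T$, the lower bound in (C2) holds automatically where $|x|\ge r_0$. There $\theta\psi_+\ge cb\theta^{-\delta}$ is large, while $v_i\ge c>0$ by Proposition 2.1.

The initial data depend on $\xi=(\xi_0,\xi_1)\in\mathbb R^{n+1}$ with $|\xi|\le2$. With $b=b(s_0)$ and $y=x/\sqrt T$, set

$$\psi_i^0=b(|y|^2+ne_i)(1+b|y|^2)^\delta-b^{3/2}(\xi_0+\xi_1\cdot y),\qquad\tilde v_i=A_i\big(T(1+\psi_i^0)\big)^{-\alpha_i},$$

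and

$$v_{i0}=\hat v_i+\zeta\tilde v_i,\qquad u_{i0}=\iota_i\hat u_i+\zeta F_i(\tilde v_i).\tag{3.6}$$

The constant $\iota_i$ is determined by $\int_\Omega u_{i0}=\int_\Omega\hat u_i$.

**Lemma 3.2.** *For small $T$, uniformly in $\xi$, the data (3.6) satisfy (1.3) and assertion (i) of Theorem 1.1. At $s=s_0$, conditions (C2) and (C3) hold, and*

$$\Xi=b^{3/2}\xi+O(b^2),\qquad|\Gamma-bI|+\|\phi^\perp\|\le Cb^2.\tag{3.7}$$

*Moreover,*

$$|\mu_i(\cdot,0)|\le CT^{-\alpha_i(1-\omega_0)},\qquad|D^kv_{i0}|\le C(T+b|x|^2)^{-\alpha_i-k/2}\quad(k\le2).\tag{3.8}$$

*Proof.* Put $X=b|y|^2$. Then $1+\psi_i^0$ is comparable to $(1+X)^{1+\delta}$. For $\beta\in\{\alpha_i,\beta_i\}$, choose $\beta'$ with $\beta<\beta'<\min\{(1+\delta)\beta,\frac n2\}$. Then

$$\int_{B_{2r_0}}\big(T(1+\psi_i^0)\big)^{-\beta}dx\le CT^{\beta'-\beta}b^{-\beta'}\int_{B_{2r_0}}|x|^{-2\beta'}dx\to0.$$

This gives $\iota_i\to1$, and hence (1.3) and (i).

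For $|x|\le r_0$ we have $\phi_i=-\psi_i^0+O((\psi_i^0)^2+T^{\alpha_i})$. For $|x|\ge r_0$, $\phi$ is bounded and $b^2|y|^8\ge1$. Thus

$$\|\phi+\varphi^{bI}-b^{3/2}(\xi_0+\xi_1\cdot y)\mathbf 1\|\le Cb^2,$$

which gives (3.7) and (C3).

For $|y|\ge R_0$ we have $\frac12X\le\psi_i^0\le\frac32X(1+b^\delta|y|^{2\delta})$, and so $2\psi_-\le\psi_i^0<\psi_+$. This gives the lower bound in (C2). The upper bound holds because $\hat v_i$ contributes only $O(T^{\alpha_i})$ to $V_i$, while

$$(1+\psi_-)^{-\alpha_i}-(1+2\psi_-)^{-\alpha_i}\ge cb\Lambda^{-2\alpha_i}\ge cbT^{\alpha_i/2}.$$

Where $\zeta=1$, the bound for $\mu_i$ follows from (3.1), since $u_{i0}\ge c>0$ and $u_{i0}=F_i(\tilde v_i)+O(1)$. Elsewhere $u_{i0}$ and $v_{i0}$ lie between positive constants. The derivative bounds follow from $|D_y^k\psi_i^0|\le C(1+\psi_i^0)(1+X)^{-k/2}$. ∎

### 3.3. The densities follow the signals

In this subsection we fix $i$ and drop it from the notation. Thus $(u,v)=(u_i,v_i)$, and we write $w=u_j$. Put

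$$\lambda=\Lambda^{-3\varepsilon}R^{-2\alpha},\qquad\bar\lambda=\Lambda^\varepsilon\lambda.$$

By (3.5) and (3.8), $\lambda$ is increasing in $t$, $\lambda\ge1$, and $|\mu(\cdot,0)|\le\lambda(0)$.

**Lemma 3.3.** *Suppose that at some time $v\lesssim\varrho^{-2\alpha}$ and*

$$f(v-\bar\lambda)-1\le u\le f(v+\bar\lambda)+1\quad\text{in }\overline\Omega.\tag{3.9}$$

*Then (C1) holds for this $i$ at that time. In particular, (C1) holds at $s_0$.*

*Proof.* We have $\bar\lambda\le\Lambda^{-2\varepsilon}\varrho^{-2\alpha}$. Treating $\kappa\le1$ and $\kappa>1$ separately, we find

$$|F(v\pm\bar\lambda)-F(v)|\lesssim\Lambda^{-2\varepsilon_0}\varrho^{-2\beta}.$$

By (3.5), $\eta<\omega_0/2$, so $R^{2\beta\omega_0}\le\Lambda^{-1}$. Hence (3.1) gives

$$1+|(f-F)(v\pm\bar\lambda)|\lesssim\varrho^{-2\beta(1-\omega_0)}\le\Lambda^{-1}\varrho^{-2\beta}.$$

Therefore $|W-V^{1/\kappa}|=\theta^\beta|u-F(v)|/U\lesssim\Lambda^{-2\varepsilon_0}h^{-2\beta}$, which implies (C1) for small $T$. At $t=0$ both hypotheses follow from (3.8). ∎

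From now until the end of Section 3.4 we make the following assumption.

> **(H)** The solution exists on $[s_0,s_1]$ and satisfies (C1)–(C4) there with non-strict inequalities.

Let $t_1=T-e^{-s_1}$. By (C3) and (C4), for both species,

$$V_i=1-\alpha_ib(|y|^2+ne_i)+O(b^{9/8})\qquad\text{for }|y|\le R_0.\tag{3.10}$$

For $|y|\ge R_0$ we have $1+\psi_-\ge\Lambda^{-3\delta}h^2$. If also $|y|\le\Lambda$, then $1+\psi_+\le\Lambda^{3\delta}h^2$. Together with (C1) and (C2), this shows that $V_i,W_i\le C$ and

$$
\begin{aligned}
&v\lesssim\varrho^{-2\alpha},\quad u\lesssim\varrho^{-2\beta},\quad w\lesssim\varrho^{-2\alpha-2}&&\text{in }\Omega,\\
&v\gtrsim\varrho^{-2\alpha},\quad u\gtrsim\varrho^{-2\beta}&&\text{in }B_R.
\end{aligned}\tag{3.11}
$$

**Lemma 3.4.** *Under (H), $|\nabla v|\le C\theta^{-\alpha-1/2}$. Moreover, $|v_t|\le\mathcal W+\mathcal R$ with nonnegative functions satisfying*

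$$\mathcal W\lesssim\varrho^{-2\alpha-2},\qquad\int_0^{t_1}\!\!\int_\Omega\theta^{-k}\mathcal R^l\le C_{k,l}\quad\text{for all }k,l\ge1.$$

*Proof.* The function $v-v_0$ has zero initial data and solves a Neumann heat equation whose source is $O(\theta^{-\alpha-1})$. The gradient bound follows from $\|\nabla e^{t\Delta}\|_{L^\infty\to L^\infty}\le Ct^{-1/2}$.

Fix $(x',t')$, put $\varrho'=\varrho(x',t')$, and let $\mathcal C_r=(B_r(x')\cap\Omega)\times((t'-r^2)_+,t')$. On $\mathcal C_{\varrho'/2}$ we have $\varrho\ge\varrho'/2$ and $\Lambda\le\Lambda(t')$. Apply the rescaled local $W^{2,1}_\sigma$ estimates for the heat equation [12, Chapter IV], using (3.11), and using (3.8) if the cylinder reaches $t=0$. For every $\sigma\in(1,\infty)$ they give

$$\|v_t\|_{L^\sigma(\mathcal C_{\varrho'/4})}\le C_\sigma\Lambda(t')^{N\delta}(\varrho')^{-2\alpha-2},$$

with $N$ independent of $\sigma$.

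On the smaller cylinder $\mathcal C_{\sqrt{\theta(t')}/4}$ we also have $\varrho\le2\varrho'$. At most $C\vartheta^{-n/2}$ such cylinders cover the slab $\{t\le t_1,\ \vartheta\le T-t\le2\vartheta\}$. On this slab, therefore,

$$\iint\big(\Lambda^{-N\delta}\varrho^{2\alpha+2}|v_t|\big)^\sigma\le C_\sigma\vartheta^{-n/2}.$$

Take $\mathcal W=\Lambda^{(N+1)\delta}\varrho^{-2\alpha-2}$ and $\mathcal R=|v_t|\mathbf 1_{\{|v_t|>\mathcal W\}}$. For $\sigma\ge l$ we have $\mathcal R^l\le\mathcal W^l(|v_t|/\mathcal W)^\sigma$. So the integral of $\theta^{-k}\mathcal R^l$ over the slab is at most $C\vartheta^{-C(k,l)+\eta\delta\sigma}$. Choose $\sigma$ large and sum over dyadic $\vartheta$. ∎

**Lemma 3.5.** *Under (H), condition (C1) holds strictly on $[s_0,s_1]$.*

*Proof.* By Lemma 3.3 it suffices to prove (3.9). Below, $N_1$ and $N_2$ denote exponents that do not depend on $m$.

*Step 1: a relative entropy of high order.* Since $m$ is even,

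$$\mathcal B=\int_{f(v)}^u(g(r)-v)^{m-1}\,dr\ge0.$$

Put

$$\mathcal A=\Big|\int_{f(v)}^u(g(r)-v)^{m-2}\,dr\Big|,\qquad E(t)=\int_\Omega\mathcal B,\qquad\Phi=\mu^{m/2}.$$

We have $\partial_u\mathcal B=\mu^{m-1}$ and $|\partial_v\mathcal B|=(m-1)\mathcal A$. So (3.2) gives

$$E'+\frac{4(m-1)}{m^2}\int_\Omega S(u)|\nabla\Phi|^2\le(m-1)\int_\Omega\mathcal A\,(\mathcal W+\mathcal R).\tag{3.12}$$

Splitting the integral defining $\mathcal A$ at $|g(r)-v|=l$ gives

$$\mathcal A\le\frac{\mathcal B}l+l^{m-2}|u-f(v)|\quad\text{for all }l>0,\qquad\text{where }|u-f(v)|\le C\theta^{-\beta}.\tag{3.13}$$

The choice $l=\mathcal R$ yields $\mathcal A\mathcal R\le\mathcal B+C\theta^{-\beta}\mathcal R^{m-1}$.

Outside $B_R$ we have $\varrho=R$, and hence $\mathcal W/\lambda\lesssim\theta^{-1}\Lambda^{3\varepsilon-2}$. The choice $l=\lambda$ then yields

$$\int_{\Omega\setminus B_R}\mathcal A\mathcal W\lesssim\theta^{-1}\Lambda^{-\varepsilon}E+\theta^{-N_1}\lambda^m.\tag{3.14}$$

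*Step 2: the ball $B_R$.* By (3.11), every $r$ between $u$ and $f(v)$ satisfies $r\ge1$ and $\varrho^{-2\beta}\lesssim r\lesssim\varrho^{-2\beta}$. For $r\ge1$, $g'(r)$ is comparable to $r^{\kappa-1}$. Changing variables from $r$ to $g(r)-v$, we obtain

$$\mathcal A\lesssim\varrho^{2\alpha-2\beta}|\mu|^{m-1},\qquad\varrho^{2\alpha-2\beta}\Phi^2\lesssim\mathcal B\qquad\text{in }B_R.$$

Since $|\mu|^{m-1}\le\Phi^2/\lambda+\lambda^{m-1}$, it follows that

$$\int_{B_R}\mathcal A\mathcal W\lesssim\frac1\lambda\int_{B_R}\varrho^{-2\beta-2}\Phi^2+\theta^{-N_1}\lambda^m.$$

Let $\bar\Phi$ be the mean of $\Phi$ over $B_R\setminus B_{R/2}$. Then

$$\int_{B_R}|\Phi-\bar\Phi|^2\le CR^2\int_{B_R}|\nabla\Phi|^2,\qquad\bar\Phi^2\lesssim R^{2\beta-2\alpha-n}E.$$

In $B_R$ we have $\varrho\ge\max\{\sqrt\theta,|x|\}$. Because $2\beta+4\varepsilon<n$,

$$\int_{B_R}\varrho^{-2\beta-2}\le\theta^{2\varepsilon-1}\int_{B_R}|x|^{-2\beta-4\varepsilon}=C\theta^{-1}\Lambda^{-4\varepsilon}R^{n-2\beta}.$$

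This is where the estimate uses (1.4): the core needs much less mass than the surrounding annulus contains. Combining these bounds and inserting the value of $\lambda$, we get

$$\int_{B_R}\mathcal A\mathcal W\lesssim\theta^{\alpha-\beta}\Lambda^{2+3\varepsilon+2\alpha}\int_{B_R}|\nabla\Phi|^2+\theta^{-1}\Lambda^{-\varepsilon}E+\theta^{-N_1}\lambda^m.\tag{3.15}$$

In $B_R$ we have $S(u)\gtrsim\theta^{-\beta q}\Lambda^{-2\beta|q|}$, and $\alpha-\beta=\beta p-\beta q$. So the first term in (3.15) contributes at most

$$C\theta^{\beta p}\Lambda^{4+2\alpha+2\beta|q|}\int_\Omega S(u)|\nabla\Phi|^2.$$

By (3.5), the left side of (3.12) absorbs this for small $T$. Here we use $p>0$. We arrive at

$$E'\le C\big(1+\theta^{-1+\eta\varepsilon/2}\big)E+C\theta^{-N_1}\lambda^m+C\theta^{-\beta}\int_\Omega\mathcal R^{m-1}.$$

The coefficient of $E$ is integrable on $(0,T)$, and $E(0)\le CT^{-\beta}\lambda(0)^{m-1}$. We may take $N_1\ge\beta$. Grönwall's lemma and Lemma 3.4 give

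$$E\le C\theta^{-N_1}\lambda^m.\tag{3.16}$$

*Step 3: pointwise bounds.* For either choice of sign, let $Z=\pm\big(u-f(v\pm\bar\lambda)\big)$. Then $Z(\cdot,0)\le0$ and $\mathcal B\ge\bar\lambda^{m-1}Z_+$. By (3.16),

$$\int_\Omega Z_+\le C\theta^{-N_1}\lambda\,\Lambda^{-\varepsilon(m-1)}.\tag{3.17}$$

Moreover, $Z_t=\nabla\cdot(D(u)\nabla Z+J)+G$ with zero boundary flux, where

$$J=\pm\big(D(u)f'(v\pm\bar\lambda)-S(u)\big)\nabla v,\qquad G=\mp f'(v\pm\bar\lambda)(v_t\pm\bar\lambda').$$

Here $\inf D>0$, and $f'=(S/D)\circ f$ grows at most polynomially.

Fix $t'\le t_1$ and put $\vartheta=T-t'$. If $t'\le\vartheta$, apply Lemma 2.2 to $Z$ on $(0,t')$. Otherwise apply it to $\frac{t-t'+\vartheta}{\vartheta}Z$ on $(t'-\vartheta,t')$. By Lemma 3.4 and the bound $|Z|\le C\theta^{-\beta}$, the norms of the flux and the source are at most $C\vartheta^{-N_2}$ in either case. Hence (3.17) gives

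$$\sup_\Omega Z(\cdot,t')\le\tfrac12+C\vartheta^{-N_2}\big(\vartheta^{-N_1-\alpha+\eta\varepsilon(m-1)}\big)^{1/(n+2)}.$$

Fix $m$ so large that the total power of $\vartheta$ is positive. Then $Z\le1$ for small $T$, which is (3.9). ∎

### 3.4. Barriers and modes

**Lemma 3.6.** *Under (H), condition (C2) holds strictly on $[s_0,s_1]$.*

*Proof.* A direct computation gives

$$\mathcal P_i(1+\psi)^{-\alpha_i}=\alpha_i(1+\psi)^{-\beta_j}\Big[1-\big(\psi_s+\tfrac12y\cdot\nabla\psi-\psi\big)+d_i\Delta\psi-\frac{d_i\beta_j|\nabla\psi|^2}{1+\psi}+\frac{d_i\theta}{\alpha_i}(1+\psi)\Big].$$

Since $0\le r\chi_0'\le\chi_0$ and $\eta<\frac12$, we have

$$\partial_s\psi_++\tfrac12y\cdot\nabla\psi_+-\psi_+=\big(\delta-\tfrac1s\big)\psi_+,\qquad\partial_s\psi_-+\tfrac12y\cdot\nabla\psi_--\psi_-\le-\delta\psi_-.$$

For $|y|\ge R_0$ we have $\psi_\pm\ge b$ and

$$|\Delta\psi_\pm|+\frac{|\nabla\psi_\pm|^2}{\psi_\pm}\le C_0R_0^{-2}\psi_\pm,$$

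with $C_0$ independent of $R_0$. Choosing $R_0$ large and then $T$ small, we obtain in this region

$$
\begin{aligned}
\mathcal P_i(1+\psi_-)^{-\alpha_i}&\ge\alpha_i(1+\psi_-)^{-\beta_j}\big(1+\tfrac\delta2\psi_-\big),\\
\mathcal P_i(1+\psi_+)^{-\alpha_i}&\le\alpha_i(1+\psi_+)^{-\beta_j}\big(1-\tfrac\delta2\psi_+\big).
\end{aligned}
$$

On the other hand, (H) gives

$$(1+\psi_+)^{-\beta_j}-\Lambda^{-\varepsilon_0}\le W_j\le(1+\psi_-)^{-\beta_j}+\Lambda^{-\varepsilon_0}h^{-2\beta_j}.$$

Since $1+\psi_-\le Ch^2$ and $\Lambda^{-\varepsilon_0}=o(b)$, the function $(1+\psi_-)^{-\alpha_i}$ is a strict supersolution of (3.4). Likewise $(1+\psi_+)^{-\alpha_i}$ is a strict subsolution. Where $\psi_+\le2/\delta$ this follows from the lower bound for $W_j$, and where $\psi_+>2/\delta$ it follows from $W_j>0$. So neither barrier can touch $V_i$ at an interior point.

At $|y|=R_0$ the barriers equal $1-\alpha_ibR_0^{2\pm\delta}+O(b^2)$, so (3.10) excludes contact there. Near $\partial\Omega_s$ the upper barrier is constant in space, so Hopf's lemma excludes contact on $\partial\Omega_s$. The lower bound is automatic for $|x|\ge r_0$. ∎

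**Lemma 3.7.** *Under (H), condition (C3) holds strictly on $[s_0,s_1]$. Moreover, $\frac d{ds}(|\Xi|^2-b^3)>0$ whenever $|\Xi|=b^{3/2}$.*

*Proof.* By (3.4),

$$\partial_s\phi=\mathcal L\phi+\mathcal G(\phi)+\mathcal E,\qquad\mathcal G_i(\phi)=(1+\alpha_j\phi_j)^{1/\kappa_j}-1-\beta_j\phi_j.$$

The error $\mathcal E_i$ consists of $\zeta W_j-(\zeta V_j)^{1/\kappa_j}$, a multiple of $\theta\zeta V_i$, and the terms containing derivatives of $\zeta$.

The first part is $O(\Lambda^{-\varepsilon_0})$. This follows from (C1) where $\zeta=1$, and from (3.11) elsewhere. The other parts are $O(\theta^{1/2})$ by Lemma 3.4. Thus $|\mathcal E|\le C\Lambda^{-\varepsilon_0}=o(b^3)$.

The function $\phi$ is bounded, so $|\mathcal G(\phi)|\le C|\phi|^2$ and $|\mathcal G(\phi)-Q(\phi)|\le C|\phi|^3$. By (3.10) and (C2), and because $b|y|^3\ge1$ for $|x|\ge r_0$, we have $|\phi|\le Cb\langle y\rangle^3$.

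It follows that $|\phi+\varphi^\Gamma|$ is bounded both by $Cb\langle y\rangle^3$ and by $Cb^{3/2}\langle y\rangle^{10}$. It is therefore at most $Cb^{5/4}\langle y\rangle^{13/2}$. Consequently

$$\|\mathcal G(\phi)+\mathcal E\|\le Cb^2,\qquad\|\mathcal G(\phi)+\mathcal E-Q(\varphi^\Gamma)\|\le Cb^{9/4}.$$

Lemma 3.1, Duhamel's formula and (3.7) now give $\|\phi^\perp\|\le Cb^2$ and

$$\Xi_0'=\Xi_0+O(b^2),\qquad\Xi_1'=\tfrac12\Xi_1+O(b^2),\qquad\Gamma'=-\gamma\Gamma^2+O(b^{9/4}).$$

Since $b'=-\gamma b^2$ and $|\Gamma-bI|^2\le b^{9/4}$, the last equation yields $\big(s^2(\Gamma-bI)\big)'=O(s^{-1/4})$. With (3.7) we get $|\Gamma-bI|\le Cb^{5/4}$. So (C3) is strict for small $T$.

Finally, if $|\Xi|=b^{3/2}$, then $(|\Xi|^2)'\ge b^3-Cb^{7/2}>0$, while $b^3$ is decreasing. ∎

### 3.5. Proof of Theorem 1.1

For $|\xi|\le2$, let $s^*(\xi)\in[s_0,\infty]$ be the infimum of the times at which the solution with data (3.6) fails to exist or fails to be controlled. Suppose that $s^*(\xi)<\infty$ for every $\xi$.

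The densities are bounded before $s^*$, so the solution exists beyond $s^*$. Conditions (C1)–(C3) hold strictly at $s^*$. This follows from Lemmas 3.2 and 3.3 if $s^*=s_0$, and from Lemmas 3.5–3.7 otherwise.

Hence $|\Xi(s^*)|\ge b^{3/2}$. Either this inequality is strict and $s^*=s_0$, or equality holds and the crossing is transversal by Lemma 3.7. By continuous dependence on the data, $s^*$ is therefore continuous in $\xi$. So

$$\xi\mapsto\frac{\Xi(s^*(\xi))}{|\Xi(s^*(\xi))|}$$

is a continuous map from the closed ball $\{|\xi|\le2\}$ to the unit sphere.

For $|\xi|=2$, (3.7) gives $s^*=s_0$ and $\Xi(s_0)\cdot\xi>0$. On the boundary the map is thus homotopic to $\xi/2$, which is impossible by Brouwer's theorem.

Hence, for some $\xi$, the solution is controlled for all $s\ge s_0$. By (3.10) and (C2), $V_i(0,s)\to1$ and $\sup V_i\le1+O(b)$. By (C1), $W_i(0,s)\to1$ and $\sup W_i\to1$. By (3.11), $W_i\lesssim\Lambda^{-2\beta_i}$ for $|x|\ge R$, and $R\to0$ as $t\nearrow T$. This proves (ii), and (i) was shown in Lemma 3.2. ∎

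## 4. Global boundedness. Proof of Theorem 1.2

The following lemma improves the integrability of one density, with a bound that is polynomial in the known quantities. Again we drop the index $i$.

**Lemma 4.1.** *Assume (1.2) and (1.5). Let $0<a<a'\le n$ and $0<c\le n$. Suppose that either*

(a) *$\kappa a>c-2$ and $\kappa a'>c-2$, or*

(b) *$T_{\max}<\infty$ and $(1-q)a>c$.*

*Then there is $\sigma>1$ with the following property. For each $\tilde r\in[1,n/a)$ there are $C,N$ such that, for all $T<T_{\max}$,*

$$\sup_{t\le T}\|u\|_{L^{\tilde r}}\le CH^N,\qquad H:=2+\sup_{t\le T}\|u\|_{L^{n/a'}}+\sup_{t\ge0}\|\Delta v\|_{L^\sigma((t,t+1)\cap(0,T);L^{n/c})}.$$

*Proof.* Put $r=n/a$, $r'=n/a'$ and $A=2H^{r'}$. For $K\ge1$, let

$$\Theta_K(\xi)=\min\{(\xi-K)_+,K\},\qquad\Phi_K(\xi)=\frac1K\int_0^\xi\Theta_K,\qquad y_K(t)=\int_\Omega\Phi_K(u).$$

Then

$$y_K\le\tfrac12AK^{1-r'},\qquad\Phi_K\ge\tfrac K2\ \text{ on }[2K,\infty),\qquad\Phi_K-\Phi_{2K}\le\tfrac32\Theta_K.$$

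Test the density equation with $\Phi_K'(u)$, and integrate the taxis term by parts a second time. This gives

$$y_K'\le-c_1K^{p-1}\int_\Omega|\nabla\Theta_K(u)|^2+CK^q\int_{\{u>K\}}|\Delta v|.\tag{4.1}$$

Let $K_0\ge1+\|u_0\|_{L^\infty}$ be a level to be chosen. We claim that

$$y_K<Y_K:=AK_0^{1-r'}(K/K_0)^{1-r}\quad\text{on }[0,T]\quad\text{for all }K=2^kK_0,\ k\ge0.\tag{4.2}$$

All these $y_K$ vanish initially, and only finitely many are not identically zero on $[0,T]$. If (4.2) fails, there is thus a first time $t_1$ at which $y_K=Y_K$ for some $K$, and necessarily $K\ge2K_0$.

Define $\ell$ by $\ell^n=Y_K/K$. Then

$$K^{-1/a}\le\ell\le A^{1/n}K^{-1/a'},\qquad|\{u>K\}|\le\frac{4y_{K/2}}K\le2^{r+1}\ell^n\quad\text{for }t\le t_1.$$

If $K_0$ exceeds a large multiple of $A$, this measure is at most $|\Omega|/2$.

Put $\vartheta=(1-2^{1-r})/2$, and let $t_0<t_1$ be the last time at which $y_K=(1-\vartheta)Y_K$. On $(t_0,t_1)$ we have $y_K-y_{2K}\ge\vartheta Y_K$, and hence $\int_\Omega\Theta_K(u)\ge\frac23\vartheta K\ell^n$. The Hölder and Sobolev–Poincaré inequalities then give

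$$\int_\Omega|\nabla\Theta_K(u)|^2\ge c_2K^2\ell^{n-2}.$$

Divide (4.1) by $Y_K$ and integrate over $(t_0,t_1)$. With $P=K^p\ell^{-2}$ and $\mathsf t=t_1-t_0$, we find

$$\vartheta+c_3P\mathsf t\le CHK^{q-1}\ell^{-c}\big(\mathsf t+\mathsf t^{1-1/\sigma}\big).\tag{4.3}$$

In case (a), put

$$2\epsilon=\min\Big\{\kappa-\frac{c-2}a,\ \kappa-\frac{c-2}{a'}\Big\}>0,\qquad\sigma=2+\frac{|p|+2/a}\epsilon.$$

Then $K^{q-1}\ell^{-c}=PK^{-\kappa}\ell^{2-c}\le PAK^{-2\epsilon}$ and $P^{1/\sigma}\le K^\epsilon$. So the right side of (4.3) is at most $CHAK^{-\epsilon}(1+P\mathsf t)$.

In case (b), take $\sigma=2$ and $\epsilon=1-q-c/a>0$. Since $\mathsf t<T_{\max}<\infty$, the right side is at most $CHK^{-\epsilon}$.

In both cases (4.3) is impossible if $K_0=C_1(HA)^{1+1/\epsilon}$ with $C_1$ large. This proves (4.2). Consequently $|\{u>2K\}|\le2AK_0^{r-r'}K^{-r}$ at all these levels, and summing over them proves the lemma. ∎

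**Proof of Theorem 1.2.** We use maximal $L^\sigma$–$L^r$ regularity for the Neumann Laplacian [11]. Together with a cutoff in time and the bound $\|v_i\|_{L^r}\le C(1+\sup_t\|u_j\|_{L^r})$, it gives, for $1<r,\sigma<\infty$,

$$\sup_{t\ge0}\|\Delta v_i\|_{L^\sigma((t,t+1)\cap(0,T);L^r)}\le C\Big(1+\sup_{t\le T}\|u_j\|_{L^r}\Big),\tag{4.4}$$

with $C$ independent of $T$. Put

$$M(T)=2+\sup_{t\le T}\big(\|u_1\|_{L^2}+\|u_2\|_{L^2}\big).$$

Call $a\in(0,n]$ *$i$-admissible* if for every $\epsilon>0$ there is $C_\epsilon$ such that

$$\sup_{t\le T}\|u_i\|_{L^{n/a}}\le C_\epsilon M(T)^\epsilon\qquad\text{for all }T<T_{\max}.$$

By mass conservation, $n$ is admissible for both species.

If $c$ is $j$-admissible, then the left side of (4.4) with $r=n/c$ is at most $C_\epsilon M^\epsilon$ for every $\epsilon>0$. For $c<n$ this is immediate. For $c=n$, use (4.4) with $r$ close to $1$, together with

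$$\|u_j\|_{L^r}\le\|u_j\|_{L^1}^{2/r-1}\|u_j\|_{L^2}^{2-2/r}.$$

Let $a_i$ be the infimum of the $i$-admissible numbers. We claim that

$$a_i>0\quad\Longrightarrow\quad\kappa_ia_i\le a_j-2.\tag{4.5}$$

Otherwise we can choose $a<a_i$, an $i$-admissible $a'$ and a $j$-admissible $c$, so close to $a_i$, $a_i$ and $a_j$ that case (a) of Lemma 4.1 applies. There $H\le C_\epsilon M^\epsilon$ for every $\epsilon>0$. So every number in $(a,a']$ is $i$-admissible, contradicting the definition of $a_i$.

If $a_1,a_2>0$, then (4.5) gives a solution of (1.6). If $a_i=0<a_j$, then (4.5) gives $\kappa_ja_j\le-2$. Hence $\kappa_jn\le-2$, and the pair with $a_i=0$ and $a_j$ replaced by $n$ solves (1.6). Both cases are excluded by assumption, so $a_1=a_2=0$.

In particular $M\le CM^{1/2}$, so $M$ is bounded. By admissibility, $u_1$ and $u_2$ are then bounded in every $L^r(\Omega)$ with $r<\infty$, uniformly on $(0,T_{\max})$. Heat semigroup estimates bound $v_i$ in $W^{1,\infty}(\Omega)$. The Moser iteration of [15, Lemma A.1] then bounds $u_i$ in $L^\infty(\Omega)$, and Proposition 2.1 gives $T_{\max}=\infty$.

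Finally, let $\kappa_1,\kappa_2>0$. Then (1.6) implies $(1-\kappa_1\kappa_2)a_i\ge2(1+\kappa_j)$ for $i=1,2$. Since $0\le a_i\le n$, this is incompatible with (1.7). ∎

## 5. Global existence. Proof of Theorem 1.3

Suppose that $T_{\max}<\infty$, and define $a_1,a_2$ as in Section 4. Both cases of Lemma 4.1 are now available. The argument for (4.5) therefore gives

$$a_i>0\quad\Longrightarrow\quad\kappa_ia_i\le a_j-2\ \text{ and }\ (1-q_i)a_i\le a_j.$$

If $a_1,a_2>0$, this pair solves (1.6) and (1.8). If $a_i=0<a_j$, then $\kappa_jn\le-2$ and $1-q_j\le0$, so the pair with $a_j$ replaced by $n$ solves (1.6) and (1.8). Both cases are excluded, so $a_1=a_2=0$.

As in Section 4, $u_1$ and $u_2$ are then bounded on $\Omega\times(0,T_{\max})$. This contradicts Proposition 2.1. ∎
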